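\documentclass{article}
\usepackage[top=3.5cm,bottom=3.8cm,left=3.3cm,right=3.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=black}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\En}{\widetilde{\mathscr{E}}}
\newcommand{\Ha}{\mathscr{H}}
\newcommand{\SV}{\mathscr{S}_V}
\newcommand{\Hi}{\mathrm{H}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Lg}{\mathrm{L}_\gamma}
\newcommand{\g}{\mathrm{g}}
\newcommand{\tg}{\widetilde{\mathrm{g}}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\emp}{\widehat{\mu}}

\newtheorem{theorem}{Theorem}[section]
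\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumptions}

\title{A short proof of Poisson statistics\\ for Gibbs measures at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent\normalsize
Lambert proved that a confined gas of $N$ particles with a general singular pair
interaction is locally Poisson when $\beta N\to\gamma\ge0$. We give a short,
self-contained proof of this theorem. We show that the conditional density of one
particle given the others converges to the equilibrium density, and then exchange the
particles, one at a time, for independent ones. The proof uses no higher correlation
functions and no large deviation principle. It also removes one hypothesis on the
interaction and gives an approximation in total variation.
\end{abstract}

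\section{Introduction}

This note concerns the main result of Lambert \cite[Theorem 1.4]{Lambert}: in the regime
$\beta N\to\gamma$, the microscopic statistics of a gas with a general pair interaction
on a manifold are Poisson. The first result of this kind is due to Benaych-Georges and
P\'ech\'e \cite{BP} for the Gaussian $\beta$--ensemble, and Nakano and Trinh \cite{NT}
extended it to general potentials on $\R$. Padilla-Garza, Peilen and Thoma have since
reached lower temperatures, for a class of bounded kernels \cite{PPT1} and for the planar
Coulomb gas \cite{PPT2}.

These works follow a common plan. For each $k$, the $k$--point correlation function is
expressed through a ratio of partition functions and an exponential moment for the gas
with $N-k$ particles. One finds the limits of both factors, and bounds them well enough
in $k$ to sum the series for the Laplace functional. In \cite{NT,Lambert}, the starting
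point is a law of large numbers taken from the large deviation principles of
\cite{GZ,LW}.

Our observation is that a single particle suffices. Let $\pi_N$ be the conditional
density of one particle given all the others, and let $\mu_\gamma$ be the equilibrium
density. Inside a set $B$, the gas differs in total variation from $N$ independent points
of law $\mu_\gamma$ by at most
\begin{equation}\label{idea}
N\int_B \E_N\big|\pi_N(u)-\mu_\gamma(u)\big|\,\omega(\d u),
\end{equation}
where $\omega$ is the volume measure. A microscopic window has volume $O(1/N)$, so it is
enough that the integrand tends to zero, at any rate. This is easy to check because
$\pi_N$ is explicit. The argument never changes the number of particles and needs only a
second moment bound. We also prove the law of large numbers directly, so no result on
interacting particles is quoted.

\subsection{Model}

Let $\X$ be a connected Riemannian manifold of dimension $n$ with volume measure
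$\omega$. Given a kernel $\g:\X^2\to(-\infty,+\infty]$, a potential
$V:\X\to(-\infty,+\infty]$ and $\beta=\beta_N>0$, the gas is the probability measure
\begin{equation}\label{Gibbs}
\P_N[\d\x]=\frac{e^{-\Ha_N(\x)}}{\Z_N}\,\omega^{\otimes N}(\d\x),
\qquad
\Ha_N(\x)=\beta\sum_{i<j}\g(x_i,x_j)+\sum_{j=1}^N V(x_j).
\end{equation}
Throughout, $N\ge2$, and limits are taken as $N\to\infty$ with
$\beta N\to\gamma\in[0,\infty)$.

\begin{assumption}\label{ass}
There is a continuous function $\vartheta:\X\to[0,\infty)$ such that the following hold.
\begin{enumerate}[label={\rm\arabic*)},leftmargin=.7cm]
\item The set $\SV=\{V<+\infty\}$ is open and nonempty, and $V$ is continuous on it. For
every $\kappa\ge0$, the function $e^{-V+\kappa\vartheta}$ is bounded and
$\omega$--integrable.
\item The kernel $\g$ is symmetric and lower semicontinuous, and
$\tg(u,x):=\g(u,x)+\vartheta(u)+\vartheta(x)$ is nonnegative.
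\item There are $p>1$, numbers $\mathrm{c}_k\to0$ and splittings $\g=\g_k+\g^k$,
$k\in\N$, with $\g_k\le k$ continuous, $\g^k\ge0$ and
$\sup_u\int\g^k(u,x)^p\,\omega(\d x)\le\mathrm{c}_k$.
\end{enumerate}
\end{assumption}

These are the hypotheses of \cite[Assumptions 1.2]{Lambert} with one omitted: we do not
require that $|\g(u,x)|=o(\mathrm{dist}(u,x)^{-n})$ near the diagonal. As checked in
\cite{Lambert}, the conditions on $\g$ hold for the Riesz kernels $|u-x|^{-s}$ on $\R^n$
with $0<s<n$, for the logarithmic kernel, and for Green functions of compact manifolds.

\paragraph{Notation.} We fix $\kappa\ge\sup_N\beta N$ and put
\[
\gamma_N=\beta(N-1),\qquad w=e^{-V+\kappa\vartheta},\qquad \|f\|=\int|f|\,w\,\d\omega .
\]
The space with norm $\|\cdot\|$ is denoted by $L^1(w)$. It contains $\vartheta$ and
$e^{t\vartheta}$ for all $t\ge0$. The letter $C$ stands for constants that do not depend
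on $N$ or on points of $\X$. We write $\M(\X)$ for the probability measures on $\X$ with
the weak topology, and $C_c(\X)$ for the continuous functions with compact support.

\medskip

By 2), we have $e^{-\Ha_N(\x)}\le\prod_jw(x_j)$, and by 3), $\Ha_N$ is finite almost
everywhere on $\SV^N$. Hence $0<\Z_N<\infty$. Apart from this, condition 3) is used only
through the next lemma.

\begin{lemma}\label{lem:kernel}
The map $u\mapsto\g(u,\cdot)$ is continuous from $\X$ to $L^1(w)$, and
$\sup_u\|\g_+(u,\cdot)\|<\infty$.
\end{lemma}

\begin{proof}
Replacing $\g_k(u,x)$ by $\max\{\g_k(u,x),-\vartheta(u)-\vartheta(x)\}$ preserves 3), so
we may assume that $|\g_k(u,x)|\le k+\vartheta(u)+\vartheta(x)$. Then
$u\mapsto\g_k(u,\cdot)\in L^1(w)$ is continuous by dominated convergence. Since $w$ is
bounded and integrable, H\"older's inequality gives
$\sup_u\|\g^k(u,\cdot)\|\le C\mathrm{c}_k^{1/p}\to0$. So our map is a uniform limit of
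continuous maps. The second claim follows from $\g_+\le1+\g^1$.
\end{proof}

\subsection{Law of large numbers}

For $\kappa'\ge0$, let $\nu_{\kappa'}$ be the probability measure proportional to
$e^{-V+\kappa'\vartheta}\omega$. The \emph{free energy} of $\sigma\in\M(\X)$ is
\begin{equation}\label{F}
\F_\gamma(\sigma)=\frac\gamma2\,\En(\sigma)+\Hi(\sigma|\nu_\gamma),
\qquad
\En(\sigma)=\iint\tg\,\d\sigma\,\d\sigma ,
\end{equation}
where $\Hi$ is the relative entropy and $0\cdot\infty=0$. When
$\int\vartheta\,\d\sigma<\infty$, we write $\U^\sigma(u)=\int\g(u,x)\,\sigma(\d x)$ for
the potential of $\sigma$. Let $\emp_N=\frac1N\sum_j\boldsymbol\delta_{x_j}$ be the
empirical measure.

\begin{proposition}\label{prop:LLN}
Let Assumptions~\ref{ass} hold, and let $\F_\gamma$ have a unique minimizer $\mu_\gamma$.
Then $\int f\,\d\emp_N\to\int f\,\d\mu_\gamma$ in probability for every $f\in C_c(\X)$.
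\end{proposition}

Statements of this type go back to Messer and Spohn \cite{MS}, and full large deviation
principles can be found in \cite{DLR,GZ,LW}. We need much less than those papers prove.
Appendix~\ref{sect:LLN} derives Proposition~\ref{prop:LLN} from Jensen's inequality and a
Chernoff bound.

\subsection{Local fluctuations}

Let $E\in\SV$, and let $\varphi:U\to\R^n$ be normal coordinates centered at $E$, with
$U\subset\SV$. The gas seen from $E$ at the microscopic scale is the point process
\[
\Xi_N=\sum_{x_j\in U}\boldsymbol\delta_{N^{1/n}\varphi(x_j)} .
\]
Convergence in distribution of $\Xi_N$ means convergence of the Laplace functional
$\E_N[e^{-\Xi_N(f)}]$ for every nonnegative $f\in C_c(\R^n)$.

\begin{theorem}[Lambert \cite{Lambert}]\label{thm:main}
Let $\gamma\ge0$, let Assumptions~\ref{ass} hold, and let $\F_\gamma$ have a unique
minimizer $\mu_\gamma$. Then, for some $\Lg\in(0,\infty)$, the measure $\mu_\gamma$ has
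the density
\begin{equation}\label{eq:mu}
\mu_\gamma(u)=\Lg^{-1}e^{-V(u)-\gamma\U^{\mu_\gamma}(u)},
\end{equation}
which is continuous and positive on $\SV$. For every $E\in\SV$, the process $\Xi_N$
converges in distribution to the Poisson process on $\R^n$ with constant intensity
$\mu_\gamma(E)$.
\end{theorem}

The proof passes through a stronger statement. Given a Borel set $B\subset\X$, call a
measurable function $\Phi:\X^N\to[0,1]$ \emph{$B$--local} if its value does not change
when a coordinate lying outside $B$ is moved to another point outside $B$.

\begin{theorem}\label{thm:TV}
Under the same hypotheses, let $\y=(y_1,\dots,y_N)$ be independent points of law
$\mu_\gamma$. For every compact set $\mathcal K\subset\SV$ there is a sequence
$\epsilon_N\to0$ such that
\[
\big|\E_N[\Phi(\x)]-\E[\Phi(\y)]\big|\le\epsilon_N\,N\omega(B)
\]
for all Borel sets $B\subset\mathcal K$ and all $B$--local functions $\Phi$.
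\end{theorem}

Thus, on any subsets of $\mathcal K$ of volume $O(1/N)$, whatever their shape, the gas is
asymptotically an independent sample in total variation. Uniqueness of the minimizer for
Riesz, log and Coulomb gases follows from convexity, see \cite{Lambert}. We do not treat
the boundary fluctuations which are also studied there.

\paragraph{Sources of the method.}
Exchanging variables one at a time is Lindeberg's method \cite{Lindeberg}. Poisson
approximation through conditional probabilities is due to Freedman \cite{Freedman} and
Serfling \cite{Serfling}, and \eqref{idea} is a spatial form of Serfling's comparison with
independent trials. For Gibbs point processes, Schuhmacher and Stucki \cite{SS} obtain
related bounds in terms of conditional intensities by Stein's method. Conditional
densities also appear in estimates for the Coulomb gas, see \cite[Section 2]{PPT2}.

From \cite{NT,Lambert} we keep the use of Jensen's inequality to bound a normalizing
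constant from below, the use of a bound on the one-particle density to control the
singularity of $\g$, and the derivation of \eqref{eq:mu} as a limit of one-particle
densities (see \cite[Remark 2.2]{Lambert}). The appendix is the usual covering argument
for large deviation upper bounds \cite{DZ}. Compactification was used to remove tightness
estimates for log gases by Hardy \cite{Hardy}. What seems to be new is the reduction of
Theorem~\ref{thm:main} to \eqref{idea}, the self-bounding inequality \eqref{self} below,
and Theorem~\ref{thm:TV}.

\section{Proof of Theorem~\ref{thm:main}}

In this section the hypotheses of Theorem~\ref{thm:main} are in force. Let
$\sigma_N=\frac1{N-1}\sum_{j<N}\boldsymbol\delta_{x_j}$ be the empirical measure of all
particles but the last, and define
\begin{equation}\label{pi}
q_N(u)=e^{-V(u)-\gamma_N\U^{\sigma_N}(u)},\qquad
z_N=\int q_N\,\d\omega,\qquad
\pi_N=\frac{q_N}{z_N}.
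\end{equation}
The factors of $e^{-\Ha_N}$ that involve $x_N$ multiply to $q_N(x_N)$. So $\pi_N$ is the
conditional density of $x_N$ given $x_1,\dots,x_{N-1}$. By symmetry,
$\rho_N(u):=\E_N[\pi_N(u)]$ is the density of each of the particles.

\subsection{Estimates for the conditional density}

\begin{lemma}\label{lem:bound}
There are constants $z_*,C>0$ such that $z_N\ge z_*$ for every configuration and
\[
\E_N\big[q_N(u)^2\big]^{1/2}\le Cw(u)\qquad\text{for all }u\in\X .
\]
Consequently $\rho_N\le Cw$.
\end{lemma}

\begin{proof}
Jensen's inequality with respect to $\nu_0$ gives
\[
z_N\ge\Big(\int e^{-V}\d\omega\Big)
\exp\Big(-\kappa\sup_x\int\g_+(u,x)\,\nu_0(\d u)\Big)=:z_* .
\]
We have $z_*>0$ by Lemma~\ref{lem:kernel}, since $\g$ is symmetric and
$\nu_0\le Cw\,\omega$. Next, $\tg\ge0$ implies that
\[
q_N(u)\le w(u)\,Y,\qquad\text{where}\quad Y=\exp\Big(\kappa\int\vartheta\,\d\sigma_N\Big).
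\]
Let $m=\E_N[e^{2\kappa\vartheta(x_N)}]$, which is finite because
$e^{-\Ha_N}\le\prod_jw(x_j)$. Convexity of the exponential and the symmetry of $\P_N$
give $\E_N[Y^2]\le m$. Conditioning on $x_1,\dots,x_{N-1}$, we find that $m$ bounds
itself:
\begin{equation}\label{self}
m=\E_N\Big[\int e^{2\kappa\vartheta}\pi_N\,\d\omega\Big]
\le z_*^{-1}\|e^{2\kappa\vartheta}\|\;\E_N[Y]\le C\sqrt m .
\end{equation}
Hence $\E_N[Y^2]\le m\le C^2$, which proves the lemma.
\end{proof}

\subsection{Convergence of the conditional density}

\begin{proposition}\label{prop:pi}
The measure $\mu_\gamma$ has the density \eqref{eq:mu}, which is continuous and positive
on $\SV$. Moreover, $\E_N|\pi_N(u)-\mu_\gamma(u)|\to0$ uniformly on compact subsets of
$\SV$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the potential.} Let $f\in C_c(\X)$. Its integrals against $\sigma_N$ and
$\emp_N$ differ by $O(1/N)$, so Proposition~\ref{prop:LLN} gives
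\begin{equation}\label{weak}
\E_N\Big|\int f\,\d(\sigma_N-\mu_\gamma)\Big|\to0,
\qquad\text{and in particular}\qquad
\int f\rho_N\,\d\omega\to\int f\,\d\mu_\gamma .
\end{equation}
As $\rho_N\le Cw$, it follows that $\mu_\gamma\le Cw\,\omega$. By Lemma~\ref{lem:kernel},
$\U^{\mu_\gamma}$ is therefore finite and continuous. If $u_N\to u$ in $\X$, the same two
bounds give, for any $f\in C_c(\X)$,
\[
\E_N\big|\U^{\sigma_N}(u_N)-\U^{\mu_\gamma}(u)\big|
\le C\|\g(u_N,\cdot)-f\|+\E_N\Big|\int f\,\d(\sigma_N-\mu_\gamma)\Big|
+C\|f-\g(u,\cdot)\| .
\]
By Lemma~\ref{lem:kernel} and \eqref{weak}, the right side tends to
$2C\|f-\g(u,\cdot)\|$. Since $C_c(\X)$ is dense in $L^1(w)$, the left side tends to zero.

\medskip\noindent
\textbf{Step 2: the exponential.} Let $q=e^{-V-\gamma\U^{\mu_\gamma}}$. This function is
continuous and positive on $\SV$. It satisfies $q\le Cw$, because
$-\U^{\mu_\gamma}\le\vartheta+\int\vartheta\,\d\mu_\gamma$. Hence
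$\Lg:=\int q\,\d\omega\in(0,\infty)$.

Let $u_N\to u\in\SV$. By Step~1, $q_N(u_N)\to q(u)$ in probability. These variables are
bounded in $L^2$ by Lemma~\ref{lem:bound}, so $\E_N|q_N(u_N)-q(u)|\to0$. Both $q_N$ and
$q$ vanish outside $\SV$. Thus $\E_N|q_N-q|$ tends to zero pointwise on $\X$ and is at
most $Cw$, and dominated convergence gives $\E_N|z_N-\Lg|\to0$. Since $z_N\ge z_*$,
\begin{equation}\label{conv}
\E_N\Big|\pi_N(u_N)-\frac{q(u)}{\Lg}\Big|
\le\frac1{z_*}\Big(\E_N|q_N(u_N)-q(u)|+\frac{q(u)}{\Lg}\,\E_N|z_N-\Lg|\Big)\to0 .
\end{equation}

\noindent
\textbf{Step 3: the limit.} With $u_N=u$, \eqref{conv} shows that $\rho_N\to q/\Lg$
pointwise. By dominated convergence and \eqref{weak}, $q/\Lg$ is a density of
$\mu_\gamma$. This is \eqref{eq:mu}. Finally, $q$ is continuous on $\SV$ and \eqref{conv}
holds along every sequence that converges in $\SV$, so the convergence is uniform on
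compact subsets.
\end{proof}

\subsection{Replacement by independent particles}

\begin{proof}[Proof of Theorem~\ref{thm:TV}]
Take $\y$ independent of $\x$, and let $\Phi_j=\Phi(x_1,\dots,x_j,y_{j+1},\dots,y_N)$ for
$0\le j\le N$. For $j\ge1$, let $\pi_N^{j}$ be the conditional density of $x_j$ given
$(x_i)_{i\ne j}$, defined as in \eqref{pi}, and let
\[
\Psi_j(u)=\Phi(x_1,\dots,x_{j-1},u,y_{j+1},\dots,y_N).
\]
The random function $\Psi_j$ involves neither $x_j$ nor $y_j$. Integrating out these two
variables gives
\[
\E[\Phi_j-\Phi_{j-1}]=\E\Big[\int\Psi_j\,(\pi_N^{j}-\mu_\gamma)\,\d\omega\Big].
\]
Since $\Phi$ is $B$--local, $\Psi_j$ takes a single value $a_j\in[0,1]$ outside $B$. Both
densities have mass one, so we may replace $\Psi_j$ by $\Psi_j-a_j$, which vanishes
outside $B$ and has modulus at most $1$. By symmetry, $\pi_N^j(u)$ has the same law as
$\pi_N(u)$. Summing over $j$, we obtain
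\[
\big|\E[\Phi(\x)]-\E[\Phi(\y)]\big|
\le N\int_B\E_N\big|\pi_N(u)-\mu_\gamma(u)\big|\,\omega(\d u).
\]
It remains to take $\epsilon_N=\sup_{u\in\mathcal K}\E_N|\pi_N(u)-\mu_\gamma(u)|$, which
tends to zero by Proposition~\ref{prop:pi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claims about the density are in Proposition~\ref{prop:pi}. Let $f\in C_c(\R^n)$ be
nonnegative. Set $f_N=f(N^{1/n}\varphi)$ on $U$ and $f_N=0$ elsewhere. For large $N$, the
sets $B_N=\{f_N\neq0\}$ lie in a fixed compact subset of $U$, and $\omega(B_N)=O(1/N)$.
The function $e^{-\Xi_N(f)}=\prod_je^{-f_N(x_j)}$ is $B_N$--local, so
Theorem~\ref{thm:TV} yields
\[
\E_N\big[e^{-\Xi_N(f)}\big]=\Big(1-\int(1-e^{-f_N})\,\d\mu_\gamma\Big)^N+o(1).
\]
In normal coordinates $\omega$ has a continuous density equal to $1$ at the origin. So
$\mu_\gamma$ has a continuous density $h$ in these coordinates, with
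$h(0)=\mu_\gamma(E)$, and
\[
N\int(1-e^{-f_N})\,\d\mu_\gamma=\int_{\R^n}(1-e^{-f(t)})\,h(N^{-1/n}t)\,\d t
\longrightarrow\mu_\gamma(E)\int_{\R^n}(1-e^{-f(t)})\,\d t .
\]
Therefore $\E_N[e^{-\Xi_N(f)}]\to\exp\big(-\mu_\gamma(E)\int(1-e^{-f})\,\d t\big)$. This
is the Laplace functional of the Poisson process with intensity $\mu_\gamma(E)$.
\end{proof}

\appendix
\section{Appendix: proof of the law of large numbers}\label{sect:LLN}

We use the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ}: for probability measures
$\sigma,\nu$ on a Polish space,
\begin{equation}\label{DV}
\Hi(\sigma|\nu)=\sup\Big\{\int\psi\,\d\sigma-\log\int e^\psi\,\d\nu\;:\;
\psi\text{ bounded and continuous}\Big\}.
\end{equation}
Nothing from Section~2 is used here.

\begin{proof}[Proof of Proposition~\ref{prop:LLN}]
Write $\mu=\mu_\gamma$, $\nu=\nu_\gamma$, $\F=\F_\gamma$ and
$\eta_N=\gamma_N-\gamma\to0$. With a new normalizing constant $\Z_N'$, the measure
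\eqref{Gibbs} reads
\begin{equation}\label{Gibbs2}
\P_N[\d\x]=\frac1{\Z_N'}
\exp\Big(-\beta\sum_{i<j}\tg(x_i,x_j)+\eta_N\sum_j\vartheta(x_j)\Big)\,
\nu^{\otimes N}(\d\x).
\end{equation}

\noindent
\textbf{Step 1: a lower bound for $\Z_N'$.} By Lemma~\ref{lem:kernel}, $\En(\nu)<\infty$,
so $\F(\mu)\le\F(\nu)<\infty$. Hence $\Hi(\mu|\nu)$ and $\En(\mu)$ are finite; if
$\gamma=0$, this holds because $\mu=\nu$. Applying \eqref{DV} to $\min\{\vartheta,k\}$
and letting $k\to\infty$ shows that $\int\vartheta\,\d\mu<\infty$. We restrict the
integral defining $\Z_N'$ to the set where $\prod_j\frac{\d\mu}{\d\nu}(x_j)>0$, and apply
Jensen's inequality with respect to $\mu^{\otimes N}$:
\begin{equation}\label{ZLB}
\frac1N\log\Z_N'\ge-\frac{\gamma_N}2\En(\mu)+\eta_N\int\vartheta\,\d\mu-\Hi(\mu|\nu)
=-\F(\mu)+o(1).
\end{equation}

\noindent
\textbf{Step 2: a Chernoff bound.} Let $\X^*=\X\cup\{\infty\}$ be the one-point
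compactification of $\X$, with $\infty$ isolated if $\X$ is compact. Then $\X^*$ and
$\M(\X^*)$ are compact and metrizable. Set $\tg=0$ when either argument is $\infty$, and
define $\F$ on $\M(\X^*)$ by \eqref{F}. A measure charging $\infty$ has infinite entropy
relative to $\nu$, so $\mu$ is still the only minimizer. The extended kernel is
nonnegative and lower semicontinuous, hence an increasing limit of nonnegative continuous
functions.

Fix $\sigma\in\M(\X^*)$ with $\sigma\neq\mu$, and $\delta>0$ with
$\F(\sigma)>\F(\mu)+\delta$. By monotone convergence and \eqref{DV}, there are continuous
functions $\Gamma$ on $(\X^*)^2$ and $\psi$ on $\X^*$, with $0\le\Gamma\le\tg$ and
$\int e^\psi\d\nu=1$, such that $\sigma$ belongs to the open set
\[
\mathcal O_\sigma=\Big\{\tau\in\M(\X^*):\
\frac\gamma2\iint\Gamma\,\d\tau\,\d\tau+\int\psi\,\d\tau>\F(\mu)+\delta\Big\}.
\]
Uniformly over configurations with $\emp_N\in\mathcal O_\sigma$, we have
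\begin{align*}
\beta\sum_{i<j}\tg(x_i,x_j)
&\ge\frac{\beta N^2}2\iint\Gamma\,\d\emp_N\,\d\emp_N-\frac{\beta N}2\sup\Gamma\\
&\ge N\big(\F(\mu)+\delta-o(1)\big)-\sum_j\psi(x_j).
\end{align*}
Inserting this and \eqref{ZLB} into \eqref{Gibbs2} gives
\[
\P_N\big[\emp_N\in\mathcal O_\sigma\big]
\le e^{-N(\delta-o(1))}\Big(\int e^{\psi+\eta_N\vartheta}\,\d\nu\Big)^N .
\]
The last integral tends to $1$ by dominated convergence, so
$\P_N[\emp_N\in\mathcal O_\sigma]\to0$.

\medskip\noindent
\textbf{Step 3: covering.} Let $f\in C_c(\X)$ and $\epsilon>0$, and put $f(\infty)=0$.
The set of $\tau\in\M(\X^*)$ with $|\int f\,\d(\tau-\mu)|\ge\epsilon$ is compact and does
not contain $\mu$. It is covered by finitely many of the sets $\mathcal O_\sigma$, so the
probability that it contains $\emp_N$ tends to zero.
\end{proof}

\end{document}
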